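\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=100pt]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}

\begin{document}

\title[Bounded orbits of positive entropy]{Cocycles without Domination:\\ A Short Route to Bounded Orbits of Positive Entropy}
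\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nassiri, Rajabzadeh and Reshadat proved that an $\mathrm{SL}(d,\R)$ cocycle with no dominated splitting, over a transitive subshift of finite type of positive entropy, is $\cC^0$-approximated by H\"older-open sets of cocycles whose bounded orbits have entropy bounded away from zero and from the entropy of the base. We give a short proof. After a small perturbation, any prescribed finite set of matrices appears as the return cocycle over a horseshoe, and both entropy bounds come from a suitable choice of this set. Apart from textbook facts, the only input is the singular value criterion for domination.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $d\ge2$, put $G=\mathrm{SL}(d,\R)$, and let $\sigma\colon\Sigma_H\to\Sigma_H$ be a transitive subshift of finite type with positive topological entropy. A \emph{cocycle} is a continuous map $A\colon\Sigma_H\to G$. Its iterates are
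\[
A_n(x)=A(\sigma^{n-1}x)\cdots A(x),\qquad A_{-n}(x)=A_n(\sigma^{-n}x)^{-1}\qquad(n\ge0).
\]
A \emph{dominated splitting} is a continuous invariant decomposition $\R^d=E_1(x)\oplus E_2(x)$ into non-zero subspaces for which $\|A_n(x)|_{E_1(x)}\|\,\|(A_n(x)|_{E_2(x)})^{-1}\|$ tends to zero exponentially fast, uniformly in $x$.

Domination forces the iterates to be unbounded along every orbit. In its absence, Bonatti, D\'iaz and Pujals \cite{BDP} showed how to create, by perturbation, a periodic orbit whose return matrix is a homothety. Nassiri, Rajabzadeh and Reshadat \cite{NRR1} then showed that bounded orbits can be made persistent in the H\"older topology. For $d\ge3$ they cannot be made persistent in the $\cC^0$ topology, by a theorem of Bochi \cite{Bochi}.

Let $\bfB(A,\kappa)$ be the largest $\sigma$-invariant set of points $x$ with $\|A_n(x)^{\pm1}\|\le\kappa$ for all $n\in\Z$. The purpose of this note is to give a new proof of the main theorem of \cite{NRR2}.

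\begin{theoremain}[{\cite[Theorem A]{NRR2}}]\label{thm:A}
Let $A$ be a cocycle with no dominated splitting, and let $\alpha,\varepsilon>0$. There are a non-empty $\cC^\alpha$-open set $\cB$ of cocycles and constants $\kappa>0$ and $0<\gamma\le\gamma'<\htop(\sigma|_{\Sigma_H})$ such that every $\tilde A\in\cB$ satisfies $\|\tilde A-A\|_{\cC^0}<\varepsilon$ and
\[
\gamma\le\htop(\sigma|_{\bfB(\tilde A,\kappa)})\le\gamma'.
\]
\end{theoremain}

In \cite{NRR2}, the lower bound combines the dichotomy of \cite{BDP}, perturbation and stability arguments from \cite{NRR1}, and a multiple covering principle, which turns one covering into several. The upper bound combines Viana's theorem on non-zero Lyapunov exponents, a rigidity theorem of Kalinin and Sadovskaya, and an entropy estimate of Lind.

We use none of these results. The point is that the perturbation is ours to choose, so it can be built to give both bounds at once. For a non-empty finite set $\cG\subset G$, consider the full shift $\cG^\Z$ and the cocycle $T(\xi)=\xi_0$ over it.

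\begin{theoremain}\label{thm:B}
Let $A$ be a cocycle with no dominated splitting, let $\cG\subset G$ be finite and non-empty, and let $\varepsilon>0$. There are a locally constant cocycle $A'$ with $\|A'-A\|_{\cC^0}<\varepsilon$, an integer $L\ge1$ and an injective Lipschitz map $\pi\colon\cG^\Z\to\Sigma_H$ such that
\[
\pi\circ\sigma=\sigma^L\circ\pi\qquad\text{and}\qquad A'_L\circ\pi=T.
\]
\end{theoremain}

One hyperbolic matrix in $\cG$ will give the upper bound. The lower bound holds as soon as $\cG$ offers two ways of steering a product back towards the identity.

\begin{theoremain}\label{thm:C}
Let $\cG\subset G$ be a finite set with the following property:
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{for each $P\in G$ with $\|P-\id\|\le\tfrac12$,}\\
\text{at least two elements $g\in\cG$ satisfy $\|gP-\id\|<\tfrac14$.}
\end{gathered}
\end{equation}
For each $\alpha>0$ there is $\delta>0$ such that every $\Phi\colon\cG^\Z\to G$ with $\|\Phi-T\|_{\cC^\alpha}<\delta$ satisfies $\htop(\sigma|_{\bfB(\Phi,3)})\ge\log2$.
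\end{theoremain}

Several of the ideas below come from earlier work. Condition \eqref{eq:cover} is a covering condition in the sense of \cite{FNR,NRR1}, with two layers in the sense of \cite{NRR2}, and the proof of Theorem~\ref{thm:C} condenses the inductive scheme of \cite{NRR1,NRR2}. Spreading a perturbation along a repeated word with trivial product, and bounding entropy by a forbidden word, are also taken from \cite{NRR1,NRR2}. Lemmas~\ref{lem:cross} and~\ref{lem:semigroup} replace the appeal to \cite{BDP}. The first is a version of the interchange of directions of Ma\~n\'e and Bochi--Viana \cite[Proposition~3.1]{BV}. The second belongs to the theory of open semigroups of San Martin and Tonelli \cite{SMT}, and its proof permutes eigendirections, as is done in \cite{SMT} and \cite{BDP}. We prove all of these steps in full. The contribution of this note is their short proofs and their arrangement around Theorem~\ref{thm:B}.

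\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Theorem~\ref{thm:B} is proved in Section~\ref{sec:products} and Theorem~\ref{thm:C} in Section~\ref{sec:entropy}. Section~\ref{sec:proof} deduces Theorem~\ref{thm:A}, and Section~\ref{sec:comments} contains some comments.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Linear cocycles}
We use the Euclidean norm $|\cdot|$ on $\R^d$ and the operator norm on matrices. For a matrix-valued function $F$ on a shift space,
\[
\|F\|_{\cC^0}=\sup_x\|F(x)\|,\qquad
\|F\|_{\cC^\alpha}=\|F\|_{\cC^0}+\sup_{x\ne y}\frac{\|F(x)-F(y)\|}{\dist(x,y)^\alpha}.
\]
The metrics of \cite{NRR2} also involve $F^{-1}$. They define the same topologies, because inversion is a polynomial map on $G$. From the definition,
\[
\bfB(A,\kappa)=\{x:\|A_n(\sigma^mx)^{\pm1}\|\le\kappa\text{ for all }m\in\Z,\ n\ge0\},
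\]
which is a compact set. Let $s_1(M)\ge\dots\ge s_d(M)$ denote the singular values of $M$.

\begin{theorem}[Bochi--Gourmelon {\cite[Theorem A]{BG}}]\label{thm:BG}
Let $0<i<d$. If there are $C>0$ and $\tau\in(0,1)$ such that $s_{i+1}(A_n(x))<C\tau^n s_i(A_n(x))$ for all $x$ and all $n\ge0$, then $A$ has a dominated splitting.
\end{theorem}

\subsection{Symbolic dynamics}
On any shift space, $\dist(x,y)=2^{-\min\{|i|:\,x_i\ne y_i\}}$. For a word $\uw$ of length $|\uw|=n$ we write $[\uw]=\{x:x_0\cdots x_{n-1}=\uw\}$. After unused symbols are discarded, the transition matrix $H$ is irreducible and has spectral radius greater than one. We need two standard facts about entropy.
\begin{enumerate}
\item[(E1)] If $f$ is a continuous self-map of a compact metric space $Y$, then $f$ and its restriction to $\bigcap_{k\ge0}f^k(Y)$ have the same topological entropy \cite[Corollary~8.6.1]{Walters}.
\item[(E2)] A proper closed invariant subset of $\Sigma_H$ has strictly smaller topological entropy than $\Sigma_H$ \cite[Corollary~4.4.9]{LM}.
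\end{enumerate}

\section{From Non-domination to Prescribed Products}\label{sec:products}

In this section we prove Theorem~\ref{thm:B}, so fix $A$ and $\varepsilon$ as in its statement. Passing to a higher block presentation is a bi-Lipschitz conjugacy and does not affect that statement. We may therefore assume that $\|A(x)-A(y)\|<\varepsilon$ whenever $x_0=y_0$. For each symbol $a$, the set
\[
\cN(a)=\Big\{P\in G:\max_{x\in[a]}\|P-A(x)\|<\varepsilon\Big\}
\]
is then an open neighbourhood of the compact set $A([a])$. Hence there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:room}
R\,A(x)\,R'\in\cN(x_0)\quad\text{for all $x$ and all $R,R'\in\mathrm{SO}(d)$ within $2\eta$ of $\id$.}
\end{equation}
For an admissible word $\uw=a_0\cdots a_{n-1}$, let
\[
\cP(\uw)=\cN(a_{n-1})\cdots\cN(a_0)
\]
be the open set of perturbed products along $\uw$. Fix a symbol $o$, and call $\uw$ a \emph{loop} if it begins with $o$ and $\uw\,o$ is admissible. Loops can be concatenated freely, and $\cP(\uw\,\uw')=\cP(\uw')\cP(\uw)$. Thus
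\[
S=\bigcup_{\uw\text{ a loop}}\cP(\uw)
\]
is an open subsemigroup of $G$. The next two lemmas show that $\id\in S$.

\begin{lemma}\label{lem:cross}
If $E,F\subset\R^d$ are non-zero subspaces with $\dim E+\dim F=d$, then $tE\cap F\ne\{0\}$ for some $t\in S$.
\end{lemma}

\begin{proof}
Let $i=\dim E$ and $\rho=1+\eta^2$. By Theorem~\ref{thm:BG}, there are $x$ and $n\ge1$ with $s_i(A_n(x))\le\eta^2\rho^{n-1}s_{i+1}(A_n(x))$. Complete $x_0\cdots x_{n-1}$ to a loop $\ub\,x_0\cdots x_{n-1}\,\uc$, and pick $P\in\cP(\ub)$ and $Q\in\cP(\uc)$. By the min-max principle, there are unit vectors $v\in PE$ and $w\in A_n(x)^{-1}Q^{-1}F$ with $|A_n(x)v|\le s_i(A_n(x))$ and $|A_n(x)w|\ge s_{i+1}(A_n(x))$. Writing $v_j=A_j(x)v$ and $w_j=A_j(x)w$, we get
\begin{equation}\label{eq:nogap}
|v_n|\le\eta^2\rho^{n-1}|w_n|.
\end{equation}

Call two non-zero vectors $y,z$ \emph{near} if the sine of their angle is at most $\eta$. This holds if $|y-z|\le\eta|z|$, and it implies that a rotation within $2\eta$ of $\id$ takes $\R y$ to $\R z$. It suffices to find non-zero vectors $z_0,\dots,z_n$ such that
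\[
z_0\text{ is near }v,\qquad z_j\text{ is near }y_j:=A(\sigma^{j-1}x)z_{j-1}\ \ (1\le j\le n),\qquad z_n=w_n.
\]
Indeed, \eqref{eq:room} then gives $t'\in\cP(x_0\cdots x_{n-1})$ with $t'v\in\R w_n\subset Q^{-1}F$, and we take $t=Qt'P$.

If $v_k$ is near $w_k$ for some $0\le k\le n$, put $z_j=v_j$ for $j<k$ and $z_j=w_j$ for $j\ge k$. Otherwise $|v_j+\tau w_j|\ge\eta\tau|w_j|$ for all $\tau>0$ and $0\le j\le n$, and we put
\[
z_j=v_j+\eta\rho^jw_j\quad(0\le j<n),\qquad z_n=w_n.
\]
Then $|z_0-v|=\eta$ and $y_j=v_j+\eta\rho^{j-1}w_j$. For $1\le j<n$ we have
\[
|z_j-y_j|=\eta^3\rho^{j-1}|w_j|\le\eta|y_j|.
\]
Finally, $y_n$ is near $\eta\rho^{n-1}w_n$, and hence near $w_n$, by \eqref{eq:nogap}.
\end{proof}

\begin{lemma}\label{lem:semigroup}
Any open subsemigroup $S\subset G$ that satisfies the conclusion of Lemma~\ref{lem:cross} contains $\id$.
\end{lemma}

\begin{proof}
Being open and non-empty, $S$ contains a matrix with $d$ distinct complex eigenvalues whose arguments are rational multiples of $2\pi$. A power of this matrix is diagonalizable over $\R$ with positive eigenvalues, and a further perturbation makes these distinct. The statement is invariant under conjugation, so we may assume that
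\[
D=\diag(\lambda_1,\dots,\lambda_d)\in S,\qquad\lambda_1>\dots>\lambda_d>0.
\]

A \emph{monomial} matrix is the product of a permutation matrix and an invertible diagonal matrix. We claim that for each $0<i<d$, the semigroup $S$ contains a monomial matrix whose permutation is the transposition $(i\ \,i{+}1)$. This suffices. The product of these $d-1$ matrices is monomial and its permutation is a $d$-cycle. Its $d$-th power is therefore scalar, hence $\pm\id$, and its $2d$-th power is $\id$.

To prove the claim, let $E=\langle e_1,\dots,e_i\rangle$ and $F=\langle e_{i+1},\dots,e_d\rangle$, and take $t\in S$ and $v\in E\setminus\{0\}$ with $tv\in F$. Replacing $(t,v)$ by $(tR^{-1},Rv)$ for a small rotation $R$ that preserves $E$, and rescaling $v$, we may assume that the $i$-th coordinate of $v$ is $1$. Then $Vv=e_i$ for some upper unitriangular matrix $V$. Let $\Pi$ be the permutation matrix of $(i\ \,i{+}1)$, and let $\Delta_j$ denote the upper left $j\times j$ minor.

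For every $\tau\in\R$, the matrix $t+\tau\Pi V$ sends $v$ into $F$, so $\Delta_i(t+\tau\Pi V)=0$. For $j\ne i$, the function $\tau\mapsto\Delta_j(t+\tau\Pi V)$ is a polynomial with leading coefficient $\Delta_j(\Pi V)=\pm1$. Taking $\tau\neq0$ small and normalizing the determinant, we obtain $t'\in S$ such that $\Delta_j(t')=0$ exactly when $j=i$.

By Gaussian elimination (the Bruhat decomposition), $t'=XmY$ with $X$ lower unitriangular, $m$ monomial and $Y$ upper unitriangular. Since $\Delta_j(m)=\Delta_j(t')$, the permutation of $m$ preserves $\{1,\dots,j\}$ exactly when $j\ne i$. So it is $(i\ \,i{+}1)$. Now $X_n=D^nXD^{-n}$ and $Y_n=D^{-n}YD^n$ tend to $\id$ as $n\to\infty$. For large $n$, all three factors on the right of
\[
D^{n+1}mD^{n+1}=(DX_n^{-1})\,(D^nt'D^n)\,(Y_n^{-1}D)
\]
thus belong to $S$. The left side is the required monomial matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
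By the two lemmas, $\id\in\cP(\uu)$ for some loop $\uu$. By the Perron--Frobenius theorem, the number of loops of length $k|\uu|$ tends to infinity with $k$. After replacing $\uu$ by a power, we can therefore choose a loop $\uv\ne\uu$ and pairwise distinct loops $\uc_g$, $g\in\cG$, all of length $\ell=|\uu|$. For an integer $N\ge4$, put
\[
\uw_g=\uv\,\uc_g\,\uu^N,\qquad L=|\uw_g|=(N+2)\ell.
\]
Since $\cP(\uu)$ is a neighbourhood of $\id$ in the connected group $G$, the sets $\cP(\uu)^N$ increase to $G$. So we can fix $N$ such that $g\in\cP(\uu)^N\cP(\uv\,\uc_g)=\cP(\uw_g)$ for all $g\in\cG$. In other words,
\[
g=M_{g,L-1}\cdots M_{g,0},\qquad M_{g,j}\in\cN(a_{g,j}),
\]
where $\uw_g=a_{g,0}\cdots a_{g,L-1}$.

Let $\pi(\xi)$ be the concatenation $\cdots\uw_{\xi_{-1}}\uw_{\xi_0}\uw_{\xi_1}\cdots$, with $\uw_{\xi_0}$ starting at position $0$. The map $\pi$ is injective and Lipschitz, and $\pi\circ\sigma=\sigma^L\circ\pi$. We claim that the compact sets
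\[
\Lambda_{g,j}=\sigma^j\big(\pi([g])\big)\subset[a_{g,j}],\qquad g\in\cG,\quad0\le j<L,
\]
are pairwise disjoint. Call $k\in\Z$ a \emph{break} of $x$ if $x_k\ne x_{k-\ell}$, and let $r\in[0,\ell)$ be the first position at which $\uv$ and $\uu$ differ. For $x=\pi(\xi)$, every element of $r+L\Z$ is a break, and all breaks lie in $[r,3\ell)+L\Z$. As $L\ge6\ell$, the set $r+L\Z$ consists exactly of the breaks that have no break among the $3\ell$ preceding positions. Hence the point $\sigma^j\pi(\xi)$ determines $j$ modulo $L$. For $0\le j<L$ it then determines $\xi$, which proves the claim.

Enlarge the sets $\Lambda_{g,j}$ to pairwise disjoint clopen subsets of the cylinders $[a_{g,j}]$, and set $A'=M_{g,j}$ on these. On the rest of each cylinder $[a]$, let $A'$ be a fixed element of $\cN(a)$. Then $A'$ is locally constant and $A'(x)\in\cN(x_0)$ for all $x$, so $\|A'-A\|_{\cC^0}<\varepsilon$. By construction, $A'_L(\pi(\xi))=\xi_0$.
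\end{proof}

\section{The Entropy of Bounded Orbits}\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $C=6/(2^\alpha-1)$ and $\delta=1/(6+5C)$, and suppose that $\|\Phi-T\|_{\cC^\alpha}<\delta$. Call a word $\uc\in\cG^n$ \emph{good} if
\[
\|\Phi_j(\xi)-\id\|\le\tfrac12\qquad\text{for all }\xi\in[\uc]\text{ and }0\le j\le n.
\]
These matrices then have norm at most $3/2$, and their inverses have norm at most $2$. The empty word is good. We show that every good word has at least two good extensions by one letter.

Let $\uc\in\cG^n$ be good and let $\xi,\zeta\in[\uc]$. For $0\le j<n$, the points $\sigma^j\xi$ and $\sigma^j\zeta$ are at distance at most $2^{-\min(j+1,n-j)}$, and $T$ takes the same value at both. The telescoping identity
\[
\Phi_n(\xi)^{-1}\Phi_n(\zeta)-\id=\sum_{j=0}^{n-1}\Phi_{j+1}(\xi)^{-1}\big(\Phi(\sigma^j\zeta)-\Phi(\sigma^j\xi)\big)\Phi_j(\zeta)
\]
therefore gives
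\begin{equation}\label{eq:distortion}
\|\Phi_n(\xi)^{-1}\Phi_n(\zeta)-\id\|\le3\delta\sum_{j=0}^{n-1}2^{-\alpha\min(j+1,n-j)}\le C\delta.
\end{equation}
Fix $\xi\in[\uc]$ and put $P=\Phi_n(\xi)$. By \eqref{eq:cover}, at least two letters $g$ satisfy $\|gP-\id\|<1/4$. For such a $g$ and any $\zeta\in[\uc\,g]$, write
\[
\Phi_{n+1}(\zeta)-\id=\big(\Phi(\sigma^n\zeta)-g\big)\Phi_n(\zeta)+gP\big(P^{-1}\Phi_n(\zeta)-\id\big)+(gP-\id).
\]
By \eqref{eq:distortion}, this has norm at most $\frac32\delta+\frac54C\delta+\frac14=\frac12$. So $\uc\,g$ is good.

It follows that there are at least $2^n$ good words of length $n$, and that each begins an infinite sequence whose initial words are all good. Complete such a sequence to a point $\xi\in\cG^\Z$ in any way. Since $\Phi_n(\sigma^m\xi)=\Phi_{m+n}(\xi)\Phi_m(\xi)^{-1}$, this point lies in
\[
Y=\{\xi:\|\Phi_n(\sigma^m\xi)^{\pm1}\|\le3\text{ for all }m,n\ge0\}.
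\]
The set $Y$ is compact, satisfies $\sigma(Y)\subset Y$, and meets at least $2^n$ of the cylinders $[\uc]$, $\uc\in\cG^n$. Thus $\htop(\sigma|_Y)\ge\log2$. As $\bigcap_{k\ge0}\sigma^k(Y)=\bfB(\Phi,3)$, the theorem follows from (E1).
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

For each $P$ in the compact set $\{P\in G:\|P-\id\|\le1/2\}$, choose two distinct elements $g\in G$ with $\|gP-\id\|<1/4$. The same two elements work for all nearby $P$, so some finite set $\cG$ satisfies \eqref{eq:cover}. Add to $\cG$ the matrix $g_*=\diag(2,\frac12,1,\dots,1)$. Let $A',L,\pi$ be given by Theorem~\ref{thm:B} and $\delta$ by Theorem~\ref{thm:C}.

Fix $K>\|(A')^{\pm1}\|_{\cC^0}$, put $\kappa=3K^{2L}$, and choose $p\ge1$ with $2^p>\kappa$. At the point $q=\pi(\dots,g_*,g_*,\dots)$ we have $\|A'_{pL}(q)\|=2^p$. Hence $\|A'_{pL}\|>\kappa$ on some clopen neighbourhood $Z$ of $q$. Let $\cB$ be the set of $\alpha$-H\"older cocycles $\tilde A$ such that
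\begin{enumerate}
\item[(i)] $\|\tilde A-A\|_{\cC^0}<\varepsilon$ and $\|\tilde A^{\pm1}\|_{\cC^0}<K$;
\item[(ii)] $\|\tilde A_L\circ\pi-T\|_{\cC^\alpha}<\delta$;
\item[(iii)] $\min_{x\in Z}\|\tilde A_{pL}(x)\|>\kappa$.
\end{enumerate}
This set contains $A'$. It is $\cC^\alpha$-open, because products and composition with a fixed Lipschitz map are continuous in the $\cC^\alpha$ norm. Let $\tilde A\in\cB$.

\smallskip
\emph{Lower bound.} Put $\Phi=\tilde A_L\circ\pi$, and let $x=\pi(\xi)$ with $\xi\in\bfB(\Phi,3)$. Given $m\in\Z$ and $n\ge0$, write $m=aL+r$ and $m+n=bL+s$ with $0\le r,s<L$. Then
\[
\tilde A_n(\sigma^mx)=\tilde A_s(\sigma^{bL}x)\,\Phi_{b-a}(\sigma^a\xi)\,\tilde A_r(\sigma^{aL}x)^{-1}.
\]
By (i), this matrix and its inverse have norm at most $\kappa$. So $\pi$ embeds $(\bfB(\Phi,3),\sigma)$ into $(\bfB(\tilde A,\kappa),\sigma^L)$. By (ii) and Theorem~\ref{thm:C},
\[
\htop(\sigma|_{\bfB(\tilde A,\kappa)})\ge\gamma:=\frac{\log2}{L}.
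\]

\emph{Upper bound.} By (iii), the invariant set $\bfB(\tilde A,\kappa)$ is contained in
\[
\Sigma'=\{x\in\Sigma_H:\sigma^mx\notin Z\text{ for all }m\in\Z\}.
\]
This is a proper closed invariant subset of $\Sigma_H$, and it does not depend on $\tilde A$. By (E2),
\[
\htop(\sigma|_{\bfB(\tilde A,\kappa)})\le\gamma':=\htop(\sigma|_{\Sigma'})<\htop(\sigma|_{\Sigma_H}).
\]
Since $\cB$ is non-empty, $\gamma\le\gamma'$, and the proof is complete.\qed

\section{Further Comments}\label{sec:comments}

\subsection{The role of regularity}
The H\"older condition enters only through the summability in \eqref{eq:distortion}. In particular, the cocycle $A'$ and the constants $\kappa,\gamma,\gamma'$ can be chosen once for all $\alpha>0$. Only the neighbourhood $\cB$ of $A'$ depends on $\alpha$.

\subsection{The other results of \cite{NRR2}}
Theorems B--D of \cite{NRR2} concern a given cocycle, assumed either to satisfy a covering condition or not to be conjugate to an isometric cocycle. They have their own interest and are not reproved here. The argument above shows that Theorem~\ref{thm:A} does not depend on them.

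\end{document}
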